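# Quantile regression in proportional dimension: uniform linearizations, universality and inference

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the number of regressors is a fixed fraction of the sample size, the error of a regression M-estimator is predicted by a system of scalar equations due to El Karoui, Bean, Bickel, Lim and Yu. Existing proofs need a Gaussian design, or else curvature from the loss or from a penalty. They leave open the case of ordinary least absolute deviations and quantile regression with non-Gaussian regressors. We settle this case, for every convex Lipschitz loss with a unique minimum and every design with independent sub-Gaussian entries. The errors need a regular density but no moments. The main result is a finite-sample linearization of each slope coefficient, with a remainder that grows only logarithmically as the failure probability decreases. It implies that the predicted risk is universal, and that the full vector of slopes is approximately Gaussian, uniformly over rectangles. One refit with artificial regressors gives asymptotically exact simultaneous confidence intervals. We also prove asymptotic normality conditionally on the design and, for symmetric entries, for all contrasts of correlated regressors.

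*MSC subject classifications:* Primary 62J05, 62E20; secondary 62F35.

*Keywords:* Bahadur representation, high-dimensional statistics, least absolute deviations, quantile regression, universality.

## 1. Introduction

Least absolute deviations (LAD) and quantile regression (Koenker and Bassett, 1978) are the standard alternatives to least squares when errors are heavy-tailed or when a conditional quantile is of interest. Their distribution theory rests on a linear representation of the estimator. Since Huber (1973), a basic question has been what becomes of this theory when the number $p$ of regressors grows with the sample size $n$.

Much of the literature assumes $p/n\to0$. Smooth losses are treated by Portnoy (1985) and Mammen (1989), and nonsmooth losses by Welsh (1989) and He and Shao (2000). He, Pan, Tan and Zhou (2023) reach $p^{8/3}=o(n)$ by smoothing the check loss. For panels, recent work covers the unsmoothed estimator when the number of fixed effects is of order $\sqrt n$ (Arellano, Higgins and Weidner, 2026; Chiang and Wu, 2026; Chiang, Galvao, Wei and Wu, 2026).

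If $p/n\to\kappa\in(0,1)$, the classical variance formulas are wrong. El Karoui, Bean, Bickel, Lim and Yu (2013) derived, by a heuristic argument, equations that should replace them. Their best-known conclusion concerns LAD: under Laplace errors, it loses to least squares once $\kappa$ exceeds about $0.3$. The rigorous results obtained since then fall into two groups.

The first group assumes a Gaussian design. It includes Donoho and Montanari (2016), Thrampoulidis, Abbasi and Hassibi (2018), Bellec, Shen and Zhang (2022) and Bellec and Koriyama (2023). The analyses of quantile regression by Bai, Mei, Wang and Xiong (2021) and Gibbs, Cherian and Candès (2025) also belong here.

The second group allows other designs but requires curvature or a constraint. El Karoui (2013, 2018) uses a smooth loss, together with strong convexity or a ridge penalty. Lei, Bickel and El Karoui (2018) prove coordinatewise normality for smooth, strongly convex losses. Han and Shen (2023) allow nonsmooth losses in the presence of a ridge penalty, and Montanari and Saeed (2022) restrict the minimization to sets of delocalized vectors.

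To our knowledge, unpenalized LAD is covered by neither group, even for a design of independent random signs. The difficulty is that replacing the design by a Gaussian one requires a bound on the largest coordinate of the estimation error. Such bounds are usually obtained from a Hessian or from strong convexity, and a piecewise linear objective has neither.

This paper closes the gap. The strategy comes from Bücher, Choi, Effertz and Volgushev (2026), who study empirical tail dependence functions. They linearize each low-dimensional margin of a nonsmooth estimator, with a remainder that is logarithmic in the failure probability. A union bound then covers a very large family of margins, and Gaussian approximation is applied to the leading terms. Our margins are single regression coefficients, and the union bound has an additional use. We first confine the coefficients to a small cube, where comparison with a Gaussian design is possible, and linearize every coordinate of the confined estimator. The union bound shows that no coordinate touches the boundary, so the confined estimator is the original one.

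Several tools are borrowed. The comparison on the cube combines Gordon's (1985) inequality, as used by Thrampoulidis et al. (2018), with Lindeberg's method (Chatterjee, 2006), following Han and Shen (2023). The use of contiguity and monotonicity to linearize a score goes back to Jurečková (1969). The new step is a coupling, in Lemma A.2, which proves that the profile score is linear without differentiating anything.

Section 2 describes the model and the limiting equations. Section 3 contains the linearization and the universality of the risk. Gaussian approximation and feasible inference follow in Section 4, and applications in Section 5. Appendix A contains the proofs, and Appendix B the auxiliary results.

### 1.1. Notation

Let $[p]=\{1,\dots,p\}$. The Euclidean and maximum norms are $\|\cdot\|$ and $\|\cdot\|_\infty$, and $\mathbf 1$ is the vector of ones. The $j$th column of a matrix $X$ is $X_j$, and $X_I$ consists of the columns indexed by $I$. The standard normal distribution function is $\Phi$. For random vectors $S,T$ in $\mathbb R^p$, put
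$$d_R(S,T)=\sup_R|\mathbb P(S\in R)-\mathbb P(T\in R)|,$$
where $R$ ranges over all products of closed intervals, bounded or not. The positive constants $c,C,n_0$, and those implied by $O(\cdot)$, depend only on the quantities $\rho,f,K,\kappa_0$ introduced below. Their values may change between occurrences.

## 2. Regression M-estimators and their limiting equations

We observe $Y_i=b_0+x_i^\top\beta_0+e_i$ for $i\in[n]$, and write $X$ for the $n\times p$ matrix with rows $x_i^\top$. Let $(\hat b,\hat\beta)$ be any measurable minimizer of
$$(b',\beta)\mapsto\sum_{i=1}^n\rho(Y_i-b'-x_i^\top\beta).\tag{2.1}$$
The following conditions are assumed throughout.

**(C1)** The loss $\rho$ is convex and 1-Lipschitz, and $\rho(0)=0<\rho(x)$ for $x\ne0$.

**(C2)** The entries $X_{ij}$ are independent, with mean 0, variance 1 and $\mathbb E\exp(X_{ij}^2/K)\le2$.

**(C3)** The errors are i.i.d. and independent of $X$. They have a positive density $f$ such that
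$$\int\frac{f(y+t)^2}{f(y)}\,dy\le1+Kt^2\qquad\text{for }|t|\le1 .$$

The entries of $X$ may be discrete and need not be identically distributed. Condition (C3) holds for normal errors and whenever $\log f$ is Lipschitz, which includes the Laplace, logistic, Student and Cauchy laws. It implies that $f$ is bounded, because $\mathbb P(y<e_1\le y+t)\le\int|f(\cdot+t)-f|\le\sqrt K\,t$ for $t\in(0,1]$.

Let $\rho^*$ be the convex conjugate of $\rho$. Its domain lies in $[-1,1]$ and contains a neighbourhood of 0. For $\lambda>0$, the Moreau envelope is
$$\rho_\lambda(x)=\max_u\{ux-\rho^*(u)-\lambda u^2/2\}.$$
The maximizer $\Psi_\lambda(x)=\rho_\lambda'(x)$ is nondecreasing and $1/\lambda$-Lipschitz. The proximal map $\pi_\lambda(x)=x-\lambda\Psi_\lambda(x)$ is 1-Lipschitz and satisfies $\Psi_\lambda(x)\in\partial\rho(\pi_\lambda(x))$.

Fix $\kappa_0\in(0,1/2)$ and let $\kappa\in[\kappa_0,1-\kappa_0]$. Let $G$ be standard normal and independent of $e_1$, and put $W=e_1-b+\alpha G$. With an intercept, the equations of El Karoui et al. (2013) for the unknowns $(\alpha,b,\lambda)$ are
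$$\mathbb E\Psi_\lambda(W)=0,\qquad\lambda\,\mathbb E\Psi_\lambda'(W)=\kappa,\qquad\lambda^2\,\mathbb E\Psi_\lambda^2(W)=\kappa\alpha^2.\tag{2.2}$$
Given a solution, define
$$\sigma^2=\mathbb E\Psi_\lambda^2(W),\qquad\Gamma=\frac\kappa\lambda=\frac{\sqrt\kappa\,\sigma}\alpha,\qquad\omega=\frac\sigma\Gamma=\frac\alpha{\sqrt\kappa}.\tag{2.3}$$

**Lemma 2.1.** *The system (2.2) has a solution with $\alpha,\lambda,\sigma,\Gamma\in[c,C]$ and $|b|\le C$.*

An existence result of this kind is due to Bellec and Koriyama (2023). We include a proof because we need the intercept and uniformity in $\kappa$. From now on, $(\alpha,b,\lambda)$ is the solution from Lemma 2.1.

**Example 2.2** (Quantile regression). Let $\rho(x)=x\{\tau-1(x<0)\}$ with $\tau\in(0,1)$. Then $\Psi_\lambda(x)$ is $x/\lambda$ truncated to $[\tau-1,\tau]$, and the second equation in (2.2) becomes $\mathbb P\{\lambda(\tau-1)<W<\lambda\tau\}=\kappa$. LAD is the case $\tau=1/2$.

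For a Gaussian design, $\hat\beta-\beta_0$ is rotation invariant when the minimizer is unique, so its law is determined by that of its norm. No such reduction is available under (C2).

## 3. Non-asymptotic linearization of the slope coefficients

For $J\subseteq[p]$, regress $e=(e_1,\dots,e_n)^\top$ on $\mathbf 1$ and $X_{J^c}$ with the loss $\rho$. By the optimality conditions, there is a vector that is orthogonal to these regressors and whose entries are subgradients of $\rho$ at the residuals. Let $\hat\psi^J\in[-1,1]^n$ be the shortest such vector. It is independent of $X_J$. For quantile regression, it is the vector of centred regression rank scores.

For $\delta\in(0,1)$, put
$$\ell=\log(n^2/\delta),\qquad r=\ell\,n^{-1/36}.$$

**Theorem 3.1.** *Let $n\ge n_0$, $|p-\kappa n|\le\sqrt n$ and $r\le1$. Let $J\subseteq[p]$ with $|J|\le\sqrt n$. With probability at least $1-\delta$, every minimizer of (2.1) satisfies*
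$$\max_{j\in J}\Big|\sqrt n(\hat\beta_j-\beta_{0j})-\frac1{\Gamma\sqrt n}\sum_{i=1}^nX_{ij}\hat\psi^J_i\Big|\le Cr,\tag{3.1}$$
$$\|\hat\beta-\beta_0\|_\infty\le C\sqrt{\ell/n},\tag{3.2}$$
$$\big|\|\hat\beta-\beta_0\|-\alpha\big|+|\hat b-b_0-b|+\big|n^{-1/2}\|\hat\psi^J\|-\sigma\big|\le Cr.\tag{3.3}$$

Given $\hat\psi^J$, the leading terms in (3.1) are sums of independent variables, and they are independent across $j\in J$. By the union bound, the theorem holds simultaneously for all sets in a collection $\mathcal J$, with probability at least $1-|\mathcal J|\delta$. Since $\delta$ enters only through $\ell$, the collection may consist of all sets of size at most $\lceil\log n\rceil$. Section 4 uses this choice.

**Corollary 3.2** (Universality). *For each $\kappa\in(0,1)$, the system (2.2) has exactly one solution with $\alpha,\lambda>0$. If $p/n\to\kappa$, then*
$$\|\hat\beta-\beta_0\|\to\alpha\quad\text{and}\quad\hat b-b_0\to b$$
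*in probability. Moreover, $\sqrt n(\hat\beta_j-\beta_{0j})$ converges in distribution to $\mathcal N(0,\alpha^2/\kappa)$ for every sequence $j=j_n\in[p]$.*

**Remark 3.3** (Idea of the linearization). Changing the $j$th coefficient by $t/\sqrt n$ moves the response from $e$ to $y=e-tX_j/\sqrt n$. The scores at $e$ and at $y$ are close. Their difference cannot be treated as independent of $X_j$, however, because the pair $(e,y)$ determines $X_j$.

We insert a third point $y+sw$, where $w$ is Gaussian noise and $s$ is small. Each of the pairs $(y,y+sw)$ and $(e,y+sw)$ reveals very little about $X_j$. The first pair contributes a negligible error. The second gives $X_j$ a small conditional mean, and this produces the slope $\Gamma$. The slope appears as a randomized finite difference, of the kind used to estimate divergences by Ramani, Blu and Unser (2008).

**Remark 3.4** (Scope). The exponent $1/36$ is what the proof gives, and we do not claim that it is sharp. Independence of the errors and the design is used in an essential way. For the intercept we obtain a limit but no limit distribution.

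## 4. Gaussian approximations and feasible inference

In this section and the next, $\kappa=p/n\in[\kappa_0,1-\kappa_0]$. Let $\mathbf G\sim\mathcal N_p(0,I_p)$ and
$$Z=\sqrt n(\hat\beta-\beta_0)/\omega .$$
The scores in (3.1) change with $J$, so a high-dimensional central limit theorem for a single sum does not apply to $Z$. Instead, we combine the linearizations of all small margins by inclusion and exclusion.

**Theorem 4.1.** *We have $d_R(Z,\mathbf G)\le Cn^{-1/80}$.*

The scale $\omega$ depends on the unknown density. The usual pairs and residual bootstraps are unreliable in this regime (El Karoui and Purdom, 2018). Formula (3.1) suggests a multiplier scheme: if a column of Gaussian multipliers is added to the design, its fitted coefficient reproduces the leading term, including the factor $1/\Gamma$. Artificial regressors have been used for variable selection by Wu, Boos and Stefanski (2007).

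Append $k=\lfloor\sqrt n\rfloor$ columns of independent standard normal variables to $X$ and minimize (2.1) again. Let $\hat\eta\in\mathbb R^k$ be the fitted coefficients of the new columns, and put
$$\hat\omega^2=n\|\hat\eta\|^2/k,\qquad\hat Z=\sqrt n(\hat\beta-\beta_0)/\hat\omega .$$

**Theorem 4.2.** *If $n\ge n_0$ and $r\le1$, then $|\hat\omega-\omega|\le Cr$ with probability at least $1-2\delta$. Moreover, $d_R(\hat Z,\mathbf G)\le Cn^{-1/80}$.*

In particular, if $z$ solves $\{2\Phi(z)-1\}^p=1-\gamma$, then the intervals $\hat\beta_j\pm z\hat\omega/\sqrt n$ cover all $p$ slopes with probability $1-\gamma+O(n^{-1/80})$. The method requires no density estimate and no numerical solution of (2.2).

## 5. Applications

### 5.1. Inference conditional on the design

Lei et al. (2018) hold the design fixed and let only the errors vary. The next result gives asymptotic normality in this sense without smoothness or strong convexity of the loss.

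**Theorem 5.1.** *For every sequence $j=j_n\in[p]$, there are functions $\mu_n$ and $\nu_n$ of $X$ such that $\mathbb P(\nu_n\ge c)\to1$ and*
$$\sup_x\Big|\mathbb P\Big(\sqrt n(\hat\beta_j-\beta_{0j})\le\mu_n+\nu_nx\,\Big|\,X\Big)-\Phi(x)\Big|\to0\quad\text{in probability.}$$
*If $\rho$ and $f$ are even, one may take $\mu_n=0$ and $\nu_n=\omega$.*

For the losses they cover, Lei et al. (2018) obtain a stronger mode of convergence, in total variation and simultaneously in $j$.

### 5.2. Correlated regressors

Suppose that $x_i=Bz_i$, where $B$ is deterministic and invertible, and the matrix with rows $z_i^\top$ satisfies (C2). Put $\Sigma=BB^\top$. By reparametrization, the previous results apply to $B^\top(\hat\beta-\beta_0)$. In particular, $(\hat\beta-\beta_0)^\top\Sigma(\hat\beta-\beta_0)-\alpha^2\to0$ in probability.

**Theorem 5.2.** *Suppose in addition that the entries of the $z_i$ have symmetric laws. Let $(\hat b,\hat\beta)$ be the centroid of the set of minimizers, which is compact with probability tending to one. Then, for all deterministic vectors $a=a_n\ne0$,*
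$$\frac{\sqrt n\,a^\top(\hat\beta-\beta_0)}{\omega\,(a^\top\Sigma^{-1}a)^{1/2}}\to\mathcal N(0,1)\quad\text{in distribution.}$$

### 5.3. Coverage of fitted quantiles

Let $(x,Y)$ be an independent new observation, with the entries of $x$ as in (C2). On the event of Theorem 3.1, the Berry–Esseen theorem and (3.2) show that $x^\top(\hat\beta-\beta_0)$ is conditionally normal, up to an error $O(\sqrt{\ell/n})$ in Kolmogorov distance. Since $f$ is bounded, (3.3) gives
$$\mathbb P(Y\le\hat b+x^\top\hat\beta\mid\text{data})=\mathbb P(e_1+\alpha G\le b)+O(r).$$
The limiting coverage of quantile regression, which Bai et al. (2021) studied for Gaussian designs, is therefore the same for all designs satisfying (C2).

## References

Arellano, M., Higgins, A. and Weidner, M. (2026). Quantile methods in large panels with fixed effects. arXiv:2610.38665.

Bai, Y., Mei, S., Wang, H. and Xiong, C. (2021). Understanding the under-coverage bias in uncertainty estimation. arXiv:2106.05515.

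Bellec, P. C. and Koriyama, T. (2023). Existence of solutions to the nonlinear equations characterizing the precise error of M-estimators. Preprint.

Bellec, P. C., Shen, Y. and Zhang, C.-H. (2022). Asymptotic normality of robust M-estimators with convex penalty. *Electron. J. Stat.* 16.

Boucheron, S., Lugosi, G. and Massart, P. (2013). *Concentration Inequalities.* Oxford University Press.

Bücher, A., Choi, Y., Effertz, K. and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* 34.

Chiang, H. D., Galvao, A. F., Wei, C.-M. and Wu, W. B. (2026). Two-way fixed-effects panel quantile regression. arXiv:2611.35144.

Chiang, H. D. and Wu, W. B. (2026). Bias correction and inference for panel quantile regression. arXiv:2610.36443.

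Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. *Ann. Statist.* 12.

Donoho, D. and Montanari, A. (2016). High dimensional robust M-estimation: asymptotic variance via approximate message passing. *Probab. Theory Related Fields* 166.

El Karoui, N. (2013). Asymptotic behavior of unregularized and ridge-regularized high-dimensional robust regression estimators: rigorous results. arXiv:1311.2445.

El Karoui, N. (2018). On the impact of predictor geometry on the performance on high-dimensional ridge-regularized generalized robust regression estimators. *Probab. Theory Related Fields* 170.

El Karoui, N., Bean, D., Bickel, P. J., Lim, C. and Yu, B. (2013). On robust regression with high-dimensional predictors. *Proc. Natl. Acad. Sci. USA* 110.

El Karoui, N. and Purdom, E. (2018). Can we trust the bootstrap in high-dimensions? The case of linear models. *J. Mach. Learn. Res.* 19.

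Gibbs, I., Cherian, J. J. and Candès, E. J. (2025). Correcting the coverage bias of quantile regression. arXiv:2511.00820.

Gordon, Y. (1985). Some inequalities for Gaussian processes and applications. *Israel J. Math.* 50.

Han, Q. and Shen, Y. (2023). Universality of regularized regression estimators in high dimensions. *Ann. Statist.* 51.

He, X., Pan, X., Tan, K. M. and Zhou, W.-X. (2023). Smoothed quantile regression with large-scale inference. *J. Econometrics* 232.

He, X. and Shao, Q.-M. (2000). On parameters of increasing dimensions. *J. Multivariate Anal.* 73.

Huber, P. J. (1973). Robust regression: asymptotics, conjectures and Monte Carlo. *Ann. Statist.* 1.

Jurečková, J. (1969). Asymptotic linearity of a rank statistic in regression parameter. *Ann. Math. Statist.* 40.

Koenker, R. and Bassett, G. (1978). Regression quantiles. *Econometrica* 46.

Lei, L., Bickel, P. J. and El Karoui, N. (2018). Asymptotics for high dimensional regression M-estimates: fixed design results. *Probab. Theory Related Fields* 172.

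Mammen, E. (1989). Asymptotics with increasing dimension for robust regression with applications to the bootstrap. *Ann. Statist.* 17.

Montanari, A. and Saeed, B. (2022). Universality of empirical risk minimization. *Proc. Conference on Learning Theory.*

Portnoy, S. (1985). Asymptotic behavior of M estimators of $p$ regression parameters when $p^2/n$ is large. II. Normal approximation. *Ann. Statist.* 13.

Ramani, S., Blu, T. and Unser, M. (2008). Monte-Carlo SURE: a black-box optimization of regularization parameters for general denoising algorithms. *IEEE Trans. Image Process.* 17.

Saulis, L. and Statulevičius, V. A. (1991). *Limit Theorems for Large Deviations.* Kluwer.

Thrampoulidis, C., Abbasi, E. and Hassibi, B. (2018). Precise error analysis of regularized M-estimators in high dimensions. *IEEE Trans. Inform. Theory* 64.

Welsh, A. H. (1989). On M-processes and M-estimation. *Ann. Statist.* 17.

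Wu, Y., Boos, D. D. and Stefanski, L. A. (2007). Controlling variable selection by the addition of pseudovariables. *J. Amer. Statist. Assoc.* 102.

## Appendix A. Proofs

### A.1. Proofs for Section 2

**Proof of Lemma 2.1.** Like Bellec and Koriyama (2023), we use a convex program in a Hilbert space. For functions $\psi$ of $(e_1,G)$ with $|\psi|\le1$, let $\|\psi\|_2^2=\mathbb E\psi^2$ and
$$\Lambda(\psi)=\mathbb E[e_1\psi-\rho^*(\psi)-\rho(e_1)]\in[-\infty,0],\qquad N(\psi)=\mathbb E[G\psi]-\sqrt\kappa\,\|\psi\|_2 .$$
We maximize $\Lambda$ subject to $\mathbb E\psi=0$ and $N(\psi)\ge0$. Both functionals are concave and upper semicontinuous in $L^2$, the first by Fatou's lemma. Hence they are weakly upper semicontinuous on the weakly compact set $\{|\psi|\le1\}$.

*Multipliers.* Let $\bar G$ be $G$ truncated symmetrically at a high level. Put $\psi^\pm=\epsilon(\bar G\pm\eta)$ on $\{|e_1|\le R\}$, and $\psi^\pm=\rho'(e_1)$ elsewhere. Choose $\eta$ small, then $\epsilon$ small, then $R$ large. Since $\kappa\le1-\kappa_0$, this gives
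$$\Lambda(\psi^\pm)\ge-C,\qquad N(\psi^\pm)\ge c,\qquad\pm\mathbb E\psi^\pm\ge c .$$
So Slater's condition holds, and there is a maximizer $\psi^\circ$ with finite value. There are also multipliers $\alpha\ge0$ and $b$ such that $\alpha N(\psi^\circ)=0$ and $\psi^\circ$ maximizes $\Lambda(\psi)-b\,\mathbb E\psi+\alpha N(\psi)$. This maximum equals $\Lambda(\psi^\circ)\le0$. Evaluating at $\psi^\pm$ yields $\alpha+|b|\le C$.

*Nondegeneracy.* We claim that $\psi^\circ\ne0$. If $\mathbb E|e_1|=\infty$, then $\Lambda(0)=-\infty$. Otherwise, take $\psi=\epsilon\{\bar G+\eta h(e_1)\}$, where $h$ is bounded and strictly increasing with $\mathbb Eh(e_1)=0$. This is feasible for small $\eta$. By (C1), $\rho^*(u)=o(|u|)$ as $u\to0$, so
$$\Lambda(\psi)-\Lambda(0)=\epsilon\eta\,\mathbb E[e_1h(e_1)]-o(\epsilon)>0$$
for small $\epsilon$. This proves the claim.

If $\alpha$ were zero, pointwise maximization would give $\psi^\circ=\rho'(e_1-b)$ almost surely. Then $N(\psi^\circ)<0$, which is impossible. Thus $\alpha>0$ and $N(\psi^\circ)=0$.

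*The equations.* Put $\lambda=\alpha\sqrt\kappa/\|\psi^\circ\|_2$. The functionals $\alpha\sqrt\kappa\|\psi\|_2$ and $\lambda\|\psi\|_2^2/2$ have the same gradient at $\psi^\circ$. By concavity, $\psi^\circ$ still maximizes the Lagrangian when the first is replaced by the second. Hence $\psi^\circ=\Psi_\lambda(W)$, and the first and third equations in (2.2) follow. The second follows from $N(\psi^\circ)=0$ and $\mathbb E[G\Psi_\lambda(W)]=\alpha\,\mathbb E\Psi_\lambda'(W)$.

*The bounds.* The density of $W$ is at most $\|f\|_\infty$. So $\kappa/\lambda=\mathbb E\Psi'_\lambda(W)\le2\|f\|_\infty$, and $\lambda\ge c$. For every $R>0$,
$$1-\kappa=\mathbb E\pi_\lambda'(W)\le\|f\|_\infty\{\pi_\lambda(R)-\pi_\lambda(-R)\}+\mathbb P(|W|>R).$$
Since $\pi_\lambda(\pm R)\to0$ as $\lambda\to\infty$, we get $\lambda\le C$. Finally, $\sigma$ is positive and continuous on the compact set $\{\alpha\ge0,\ \alpha+|b|\le C,\ c\le\lambda\le C\}$. Therefore $\sigma\ge c$ and $\alpha=\lambda\sigma/\sqrt\kappa\ge c$. ∎

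### A.2. Proofs for Section 3

By equivariance, assume that $b_0=0$ and $\beta_0=0$. Put
$$s=\ell\,n^{-1/18},\qquad L=A\sqrt\ell .$$
Then $r=\sqrt{\ell s}$, $s\le n^{-1/36}$ and $ns^3=\ell^3n^{5/6}$. The constant $A$ must exceed two bounds that do not depend on it. They arise in the proof of Theorem 3.1 and in Lemma B.2(i). All other constants may depend on $A$. We write *w.h.p.* for "with probability at least $1-Ce^{-\ell}$".

Call $I\subseteq[p]$ *admissible* if $\big||I|-\kappa n\big|\le3\sqrt n$. For such $I$, define
$$\Theta_I=\{(b',\theta)\in\mathbb R\times\mathbb R^I:|b'|\le L,\ \|\theta\|_\infty\le L/\sqrt n\},$$
$$M_I(y)=\min_{(b',\theta)\in\Theta_I}\sum_i\rho\big(y_i-b'-(X_I\theta)_i\big),$$
$$D_I(\psi;y)=\psi^\top y-\sum_i\rho^*(\psi_i)-L|\psi^\top\mathbf 1|-\frac L{\sqrt n}\sum_{j\in I}|\psi^\top X_j| .$$
By the minimax theorem, $M_I(y)=\max_\psi D_I(\psi;y)$. Let $\psi_I(y)\in[-1,1]^n$ be the shortest maximizer. It is a subgradient of $M_I$ at $y$.

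Let $w\sim\mathcal N_n(0,I_n)$ be independent of $(X,e)$, and put
$$m=\mathbb E[\rho(\pi_\lambda(W))-\rho(e_1)],\qquad\bar M=\sum_i\rho(e_i)+nm .$$
The expectation exists because $|\pi_\lambda(W)-e_1|\le|b|+\alpha|G|+\lambda$.

**Proof of Theorem 3.1.** The proof uses Lemmas A.1 and A.2 below. Let $I_0$ be either $[p]$ or $J^c$, and let $(\tilde b,\tilde\theta)$ be any minimizer in the definition of $M_{I_0}(e)$.

Fix $j\in I_0$ and put $I=I_0\setminus\{j\}$. Then $\sqrt n\tilde\theta_j$ minimizes the convex function $t\mapsto M_I(e-tX_j/\sqrt n)$ on $[-L,L]$. This function has the subgradient $-S(t)$, where
$$S(t)=n^{-1/2}X_j^\top\psi_I(e-tX_j/\sqrt n).\tag{A.1}$$
In particular, $S$ is nonincreasing. Apply Lemma A.2 on a grid of mesh at most $r$ and use monotonicity. With probability at least $1-Cn^{1/36}e^{-\ell}$,
$$\sup_{|t|\le L}|S(t)-S(0)+\Gamma t|\le Cr .$$
As $X_j$ is independent of $\psi_I(e)$, we have $|S(0)|/\Gamma\le C_0\sqrt\ell$ w.h.p., where $C_0$ does not depend on $A$. Take $A\ge2C_0$. On $[-L,L]$, the function $S$ is positive to the left of $S(0)/\Gamma-Cr$ and negative to the right of $S(0)/\Gamma+Cr$. Hence
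$$\Big|\sqrt n\tilde\theta_j-\frac{X_j^\top\psi_{I_0\setminus\{j\}}(e)}{\Gamma\sqrt n}\Big|\le Cr,\qquad\sqrt n|\tilde\theta_j|\le\frac L2+Cr<L.\tag{A.2}$$

By the union bound, (A.2) holds for all $j\in I_0$ at once. Lemma A.1(iii) gives $|\tilde b|<L$. So every minimizer over $\Theta_{I_0}$ is an interior point, and by convexity it is a global minimizer. There is no global minimizer outside $\Theta_{I_0}$, because the segment joining it to an interior one would contain a minimizer on the boundary. The constrained and unconstrained problems therefore have the same solutions. For $I_0=[p]$, this proves (3.2) and, by Lemma A.1(iii), the first two bounds in (3.3).

For $I_0=J^c$, the definition of $\hat\psi^J$ shows that $D_{J^c}(\hat\psi^J;e)$ is the unconstrained minimum, which now equals $M_{J^c}(e)$. Lemma A.1(ii) gives the last bound in (3.3).

Finally, let $j\in J$ and $I=[p]\setminus\{j\}$. Since $D_{J^c}\ge D_I$, Lemma A.1(i) yields
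$$D_{J^c}(\psi_I(e);e)\ge M_I(e)\ge M_{J^c}(e)-Cns^3 .$$
By Lemma A.1(ii), $\|\psi_I(e)-\hat\psi^J\|\le C\sqrt{sn}$. This difference is independent of $X_j$, so w.h.p.
$$n^{-1/2}|X_j^\top(\psi_I(e)-\hat\psi^J)|\le C\sqrt{\ell s}=Cr .$$
Together with (A.2), this proves (3.1). The total failure probability is at most $Cn^{1+1/36}e^{-\ell}\le\delta$. ∎

**Lemma A.1.** *Let $I$ be admissible. Each of the following holds w.h.p.*

*(i) For any fixed $\varepsilon\in[0,2s]$,*
$$|M_I(e+\varepsilon w)-\bar M-n\Gamma\varepsilon^2/2|\le Cns^3 .$$

*(ii) Fix a constant $C_1$ and let $\mathcal K=\{\psi:D_I(\psi;e)\ge M_I(e)-C_1ns^2\}$. With $C$ depending also on $C_1$, all $\psi,\psi'\in\mathcal K$ satisfy*
$$\big|\|\psi\|-\sigma\sqrt n\big|\le Cs\sqrt n,\qquad\|\psi-\psi'\|\le C\sqrt{sn}.$$

*(iii) Every minimizer $(\tilde b,\tilde\theta)$ in the definition of $M_I(e)$ satisfies $\big|\|\tilde\theta\|-\alpha\big|+|\tilde b-b|\le Cs$.*

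**Lemma A.2.** *Let $I$ be admissible, $j\notin I$ and $|t|\le L$. Then w.h.p. the function in (A.1) satisfies $|S(t)-S(0)+\Gamma t|\le Cr$.*

**Proof of Lemma A.1.** In the notation of Appendix B, $M_I(e+\varepsilon w)$ equals both $\inf\sup Q$ and $\sup\inf Q$ over $\Theta_I\times\mathcal U_0$. Part (i) follows from Lemmas B.1 and B.2.

For (ii), take $\varepsilon=0$ and $\mathcal U=\{\psi\in\mathcal U_0:|\|\psi\|-\sigma\sqrt n|\ge C_2s\sqrt n\}$. Lemmas B.1 and B.2(i) give
$$\sup_{\psi\in\mathcal U}D_I(\psi;e)\le\bar M-cC_2^2ns^2+Cns^3 .$$
For large $C_2$, part (i) shows that $\mathcal U$ and $\mathcal K$ are disjoint. This is the first bound. Since $\mathcal K$ is convex, that bound also applies to midpoints, and so
$$\|\psi-\psi'\|^2=2\|\psi\|^2+2\|\psi'\|^2-4\|(\psi+\psi')/2\|^2\le Csn .$$

For (iii), take $\varepsilon=0$ and $\Theta=\{(b',\theta)\in\Theta_I:|\|\theta\|-\alpha|+|b'-b|\ge C_2s\}$. By Lemmas B.1 and B.2(ii), the minimum of the objective over $\Theta$ is at least $\bar M+cC_2^2ns^2-Cns^3$. For large $C_2$, this exceeds $M_I(e)$. ∎

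**Proof of Lemma A.2.** Write $v=X_j$, $y=e-tv/\sqrt n$ and
$$\psi^{(0)}=\psi_I(e),\qquad\psi^{(1)}=\psi_I(y),\qquad\psi^{(2)}=\psi_I(y+sw).$$
Then
$$\sqrt n\{S(t)-S(0)\}=v^\top(\psi^{(1)}-\psi^{(2)})+v^\top(\psi^{(2)}-\psi^{(0)}).\tag{A.3}$$
W.h.p., $\|v\|+\|w\|\le C\sqrt n$ and $\|v\|_\infty+\|w\|_\infty\le C\sqrt\ell$.

*Step 1: the three vectors are close.* Shifting the second argument of $D_I$ by $tv/\sqrt n$ changes its value by at most $L\|v\|\le Cns^3$. Hence $\psi^{(1)}$ maximizes $D_I(\cdot\,;e)$ up to $Cns^3$, and $\psi^{(2)}$ maximizes $D_I(\cdot\,;e+sw)$ up to $Cns^3$. It follows that
$$M_I(e+\varepsilon w)\ge D_I(\psi^{(2)};e+\varepsilon w)\ge M_I(e+sw)+(\varepsilon-s)\,w^\top\psi^{(2)}-Cns^3.\tag{A.4}$$
Take $\varepsilon=s\pm s^{3/2}$ and use Lemma A.1(i). This gives
$$w^\top\psi^{(2)}=n\Gamma s+O(ns^{3/2}).\tag{A.5}$$
Now take $\varepsilon=0$ in (A.4) to get $D_I(\psi^{(2)};e)\ge M_I(e)-Cns^2$. By Lemma A.1(ii), w.h.p. the three vectors lie within $C\sqrt{sn}$ of each other.

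*Step 2: the first term in (A.3).* Put $\Delta(y')=\psi_I(y')-\psi_I(y'+sw)$ and define the event
$$E(y')=\{|v^\top\Delta(y')|>C_3\sqrt\ell\,\|\Delta(y')\|\}.$$
The vector $\Delta(e)$ is independent of $v$, so $\mathbb P(E(e))\le2\exp(-cC_3^2\ell)$.

Condition on $(v,w,X_I)$, with $v$ satisfying the norm bounds above. Then $|tv_i|/\sqrt n\le1$ for all $i$. By (C3), the likelihood ratio of the law of $y$ with respect to that of $e$ has second moment at most
$$\prod_i(1+Kt^2v_i^2/n)\le\exp(Ct^2).\tag{A.6}$$
The Cauchy–Schwarz inequality gives
$$\mathbb P(E(y))\le\exp(CL^2)\,\mathbb P(E(e))^{1/2}+Ce^{-\ell},$$
which is at most $Ce^{-\ell}$ for large $C_3$. With Step 1, w.h.p.
$$|v^\top(\psi^{(1)}-\psi^{(2)})|\le C\sqrt{\ell sn}=Cr\sqrt n .$$

*Step 3: the second term in (A.3).* Put $\zeta=t/(s\sqrt n)$ and $z=w-\zeta v$. Then $|\zeta|\le Cn^{-4/9}$ and $y+sw=e+sz$. So $\Delta'=\psi^{(2)}-\psi^{(0)}$ is a function of $(e,z,X_I)$.

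Given these variables, the $v_i$ are independent. By Bayes' formula, the conditional law of $v_i$ has density proportional to $x\mapsto\exp(-\zeta z_ix-\zeta^2x^2/2)$ with respect to its original law. W.h.p., $|\zeta z_i|\le1$ for all $i$. In that case the normalized density is at most $Ce^{|x|}$, so the conditional laws are uniformly sub-Gaussian. Expanding the exponential and using $\mathbb Ev_i=0$ and $\mathbb Ev_i^2=1$ gives
$$\mathbb E[v_i\mid z_i]=-\zeta z_i+O\{\zeta^2(1+z_i^2)\}.$$
Apply the sub-Gaussian tail bound conditionally. Since $\|\Delta'\|_\infty\le2$, w.h.p.
$$v^\top\Delta'=-\zeta z^\top\Delta'+O(n\zeta^2+\sqrt\ell\,\|\Delta'\|)=-\zeta w^\top\Delta'+O(n\zeta^2+r\sqrt n).$$
Here $n\zeta^2\le Cr\sqrt n$. By independence, $w^\top\psi^{(0)}=O(\sqrt{n\ell})$ w.h.p., and so (A.5) gives $w^\top\Delta'=n\Gamma s+O(ns^{3/2})$. Therefore
$$n^{-1/2}v^\top\Delta'=-\Gamma t+O(L\sqrt s+r)=-\Gamma t+O(r).$$
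Inserting Steps 2 and 3 into (A.3) completes the proof. ∎

**Proof of Corollary 3.2.** For fixed $\kappa$, any solution of (2.2) with $\alpha,\lambda>0$ satisfies the bounds of Lemma 2.1 with some constants. Nothing else about the solution is used in proving Theorem 3.1. Take $p=\lfloor\kappa n\rfloor$ and $\delta=1/n$. Then (3.3) identifies $\alpha$, $b$ and $\sigma$ as limits in probability, and $\lambda=\alpha\sqrt\kappa/\sigma$. So the solution is unique.

The equations (2.2) are continuous in the parameters, because $\mathbb E\Psi_\lambda'(W)=\mathbb E[G\Psi_\lambda(W)]/\alpha$. Uniqueness and Lemma 2.1 then imply that the solution is continuous in $\kappa$. Now apply Theorem 3.1 with $p/n$ in place of $\kappa$, $J=\{j\}$ and $\delta=1/n$. The normal limit follows from (3.1), (3.3) and Lyapunov's theorem, applied conditionally on $\hat\psi^J$. ∎

### A.3. Proofs for Section 4

Let $u^J=\hat\psi^J/\|\hat\psi^J\|$ if $\|\hat\psi^J\|\ge\sigma\sqrt n/2$, and $u^J=\mathbf 1/\sqrt n$ otherwise. Put $T_j^J=X_j^\top u^J$ for $j\in J$. Given $u^J$, these variables are independent, centred and sub-Gaussian with variance one. Moreover, $\|u^J\|_\infty\le C/\sqrt n$. For $r\le c$, Theorem 3.1 gives
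$$\mathbb P\Big(\max_{j\in J}|Z_j-T_j^J|>\eta\Big)\le C\delta,\qquad\eta=Cr\sqrt\ell .\tag{A.7}$$

**Proof of Theorem 4.1.** We may assume that $n$ is large. Take $\delta=\exp(-\log^3n)$, $k_0=\lceil\log n\rceil$ and $\eta'=\eta\sqrt\ell$. Then $\eta'\le Cn^{-1/36}\log^6n$. Uniformly in $x\in\mathbb R$,
$$\mathbb P(T_j^J>x\pm\eta\mid u^J)=\{1-\Phi(x)\}\{1+O(\eta')\}+O(\delta).\tag{A.8}$$
This follows from the Berry–Esseen theorem for $x\le1$, from Theorem B.4 for $1\le x\le2\sqrt\ell$, and by monotonicity for larger $x$. The same holds for $-T^J_j$.

Fix a rectangle $R=\prod_jR_j$ and let $q_j=\mathbb P(G\notin R_j)$. By (A.7), (A.8) and conditional independence, every $J$ with $|J|=k\le k_0$ satisfies
$$\mathbb P(Z_j\notin R_j\text{ for all }j\in J)=\{1+O(k\eta')\}\prod_{j\in J}q_j+O(k\delta).$$
Let $P_k$ be the sum of the left side over all $J$ of size $k$, and let $P_k^G$ be the corresponding sum for $\mathbf G$. With $q=\sum_jq_j$,
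$$P_k^G\le q^k/k!,\qquad|P_k-P_k^G|\le Ck\eta'q^k/k!+Ckn^k\delta .$$

Let $q_0=(\log n)/80$, and suppose first that $q\le q_0+1$. The Bonferroni inequalities give
$$|\mathbb P(Z\in R)-\mathbb P(\mathbf G\in R)|\le\sum_{k\le k_0}|P_k-P_k^G|+2P_{k_0}^G\le C\eta'qe^q+Ck_0^2n^{k_0}\delta+2(eq/k_0)^{k_0}.$$
This is $O(n^{-1/80})$, because $1/36>2/80$.

If $q>q_0+1$, replace factors $R_j$ by $\mathbb R$ one at a time, until the sum of the remaining $q_j$ lies in $[q_0,q_0+1]$. The enlarged rectangle has Gaussian probability at most $e^{-q_0}=n^{-1/80}$. By the first case, $\mathbb P(Z\in R)$ and $\mathbb P(\mathbf G\in R)$ are both $O(n^{-1/80})$. ∎

**Proof of Theorem 4.2.** The enlarged design satisfies (C2), and its number of columns is within $\sqrt n$ of $\kappa n$. Apply Theorem 3.1 to it, with $J$ the set of new columns. Given $\hat\psi^J$, the leading terms in (3.1) are independent centred normal variables with standard deviation $\|\hat\psi^J\|/(\Gamma\sqrt n)=\omega+O(r)$. By Gaussian concentration, $\hat\omega=\omega+O(r+\sqrt{\ell/k})=\omega+O(r)$ with probability at least $1-2\delta$.

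Together with (3.2), this shows that (A.7) holds with $\hat Z$ in place of $Z$. The proof of Theorem 4.1 used no other property of $Z$. ∎

### A.4. Proofs for Section 5

**Proof of Theorem 5.1.** Take $\delta=1/n$, $I=[p]\setminus\{j\}$, $v=X_j$, $\psi=\psi_I(e)$ and $\bar\psi=\mathbb E[\psi\mid X_I]$. Define
$$\mu_n=\frac{v^\top\bar\psi}{\Gamma\sqrt n},\qquad\nu_n^2=\frac{\mathbb E[\|\psi-\bar\psi\|^2\mid X_I]}{\Gamma^2n},\qquad U=\frac{v^\top(\psi-\bar\psi)}{\Gamma\sqrt n}.$$
By (A.2), $\sqrt n\hat\beta_j=\mu_n+U+o_{\mathbb P}(1)$, uniformly over all minimizers.

*Concentration of linear forms.* We first show that
$$\sup_{\|u\|_\infty\le2}\operatorname{Var}(u^\top\psi/n\mid X_I)\to0\quad\text{in probability.}\tag{A.9}$$
The vector $\psi_I(e+s^2u)$ maximizes $D_I(\cdot\,;e)$ up to $4ns^2$. On the event of Lemma A.1(ii), convexity therefore gives, for all such $u$,
$$0\le s^{-2}\{M_I(e+s^2u)-M_I(e)\}-u^\top\psi\le u^\top\{\psi_I(e+s^2u)-\psi\}\le Cn\sqrt s .$$
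With probability tending to one, $X_I$ has operator norm at most $C\sqrt n$. Then $M_I(e+s^2u)-\sum_i\rho(e_i)$ is the minimum of $\sum_i\{\rho(e_i-d_i)-\rho(e_i)\}$ over a set of vectors $d$ with $\|d\|^2\le CnL^2$.

Resampling $e_i$ increases this minimum by at most $2|d_i|$, where $d$ is the minimizer before resampling. By the one-sided Efron–Stein inequality (Boucheron, Lugosi and Massart, 2013, Theorem 3.1), its conditional variance is at most $CnL^2$. The difference quotient above thus has conditional standard deviation $O(\sqrt nL/s^2)=o(n)$. Since $u^\top\psi/n$ is bounded, (A.9) follows.

*Conditional normality.* Let $\psi'$ be a conditionally independent copy of $\psi$ given $X_I$. Apply (A.9) with $u=\bar\psi$ and with $u=\psi'-\bar\psi$, and use $\|\psi\|^2/n=\sigma^2+o_{\mathbb P}(1)$. This gives
$$\|\psi-\bar\psi\|^2/n=\Gamma^2\nu_n^2+o_{\mathbb P}(1),\qquad(\psi-\bar\psi)^\top(\psi'-\bar\psi)/n=o_{\mathbb P}(1).$$
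We now follow Diaconis and Freedman (1984). For fixed $t$, uniformly in $\|u\|_\infty\le2$,
$$\mathbb E\exp(\mathrm it\,v^\top u/\sqrt n)=\exp\{-t^2\|u\|^2/(2n)\}+o(1).$$
Expand the square below and integrate over $v$ first, with $u=\psi-\bar\psi$ and $u=\psi-\psi'$. The result is
$$\mathbb E\,\big|\mathbb E[\exp(\mathrm itU)\mid X]-\exp(-t^2\nu_n^2/2)\big|^2\to0 .$$
As $\nu_n\le C$, the Lévy distance between the conditional law of $\sqrt n\hat\beta_j-\mu_n$ and $\mathcal N(0,\nu_n^2)$ tends to zero in probability.

*The lower bound on $\nu_n$.* Let $T$ be the largest value of $\sqrt n\hat\beta_j-\mu_n$ over all minimizers, and let $P=\mathbb P(|T|\ge1/2\mid X)$. Replacing $e$ by $e+v/\sqrt n$ increases $T$ by exactly one. By (A.6) with $|t|=1$ and the Cauchy–Schwarz inequality, with probability tending to one,
$$1-P\le\mathbb P(|T+1|\ge1/2\mid X)\le C\sqrt P .$$
Hence $P\ge c$. The normal approximation just proved then forces $\nu_n\ge c$ with probability tending to one. In turn, convergence in Lévy distance implies uniform convergence of the distribution functions.

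If $\rho$ and $f$ are even, then $\psi_I$ is odd and $\bar\psi=0$. So $\mu_n=0$ and $\nu_n=\omega+o_{\mathbb P}(1)$. ∎

**Proof of Theorem 5.2.** The centroid is affine equivariant, so we may assume that $B=I_p$ and $\|a\|=1$. Changing the sign of a column preserves the law of the design and changes the sign of the corresponding $Z_j$.

Order the indices by decreasing $|a_j|$ and split them into consecutive blocks $J_1,J_2,\dots$ of size $k=\lfloor\log^3n\rfloor$; the last block may be smaller. Randomizing the signs outside $J_1$ gives
$$\mathbb E\exp(\mathrm it\,a^\top Z)=\mathbb E\Big[\exp\Big(\mathrm it\sum_{j\in J_1}a_jZ_j\Big)\prod_{j\notin J_1}\cos(ta_jZ_j)\Big]+o(1).$$
Apply (A.7) to all blocks with $\delta=n^{-2}$. Since $\sqrt k\,\eta\to0$, the sum over $J_1$ may be replaced by $\sum_{j\in J_1}a_jT_j^{J_1}$. The characteristic function of the latter is $\exp(-t^2\sum_{j\in J_1}a_j^2/2)+o(1)$.

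For $l\ge2$, conditional independence within a block gives
$$\mathbb E\Big|\sum_{j\in J_l}a_j^2\{(T_j^{J_l})^2-1\}\Big|\le C\sqrt k\max_{j\in J_l}a_j^2\le Ck^{-1/2}\sum_{j\in J_{l-1}}a_j^2 .$$
Summing over $l$ and using (A.7) and (3.2), we obtain $\sum_{j\notin J_1}a_j^2(Z_j^2-1)=o_{\mathbb P}(1)$. Also, (3.2) gives $\max_{j\notin J_1}|a_jZ_j|=O_{\mathbb P}(\sqrt{\ell/k})=o_{\mathbb P}(1)$. The product of cosines therefore equals $\exp(-t^2\sum_{j\notin J_1}a_j^2/2)+o_{\mathbb P}(1)$. So the characteristic function of $a^\top Z$ tends to $\exp(-t^2/2)$. ∎

## Appendix B. Auxiliary results

We keep the notation of Section A.2. Fix an admissible $I$ and $\varepsilon\in[0,2s]$, and let $\mathcal U_0=(\operatorname{dom}\rho^*)^n$. Let $g\in\mathbb R^n$ and $h\in\mathbb R^I$ be standard normal vectors, independent of each other and of everything else. Define
$$Q(b',\theta,\psi)=\psi^\top(e-b'\mathbf 1-X_I\theta+\varepsilon w)-\sum_i\rho^*(\psi_i),$$
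$$Q^\circ(b',\theta,\psi)=\psi^\top\big(e-b'\mathbf 1+\sqrt{\|\theta\|^2+\varepsilon^2}\,g\big)-\|\psi\|\,h^\top\theta-\sum_i\rho^*(\psi_i).$$

The first lemma is a version of the comparison principle of Han and Shen (2023), with the tail bounds needed here.

**Lemma B.1.** *For nonempty deterministic sets $\Theta\subseteq\Theta_I$ and $\mathcal U\subseteq\mathcal U_0$, w.h.p.*
$$\inf_\Theta\sup_{\mathcal U}Q\ge\inf_\Theta\sup_{\mathcal U}Q^\circ-Cns^3,\qquad\sup_{\mathcal U}\inf_\Theta Q\le\sup_{\mathcal U}\inf_\Theta Q^\circ+Cns^3 .$$

**Proof.** We condition on $e$ throughout.

*Discretization.* Round the coordinates of $(b',\theta,\psi)$ towards zero to multiples of $n^{-2}$, in all terms except $\psi^\top e-\sum_i\rho^*(\psi_i)$. Replace that term by its supremum over the points of $\mathcal U$ with the given rounded value. W.h.p. this changes each of the four optimal values by $O(1)$. The index sets are now finite, with log-cardinality at most $Cn\log n$.

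*Concentration.* Each optimal value is $L/\sqrt n$-Lipschitz in every $X_{ij}$, and $(L+1)$-Lipschitz in every coordinate of $w$, $g$ and $h$. Its Doob martingale therefore has conditionally sub-Gaussian increments, with variance parameters summing to at most $CnL^2$. So w.h.p. it is within $CL\sqrt{n\ell}\le Cns^3$ of its mean. It remains to compare the means.

*Gaussian entries.* Replace $\min\max Q$ by
$$-\gamma^{-1}\log\sum_{(b',\theta)}\Big(\sum_\psi\exp\{\gamma Q(b',\theta,\psi)\}\Big)^{-1},$$
and treat $\max\min Q$ analogously. The error is at most $Cn\log n/\gamma$.

The coefficient of $X_{ij}$ in $Q$ is at most $L/\sqrt n$ in absolute value. Hence the third derivative of the smoothed value in $X_{ij}$ is $O(\gamma^2L^3n^{-3/2})$. Replace the entries of $X_I$ by standard normal variables, one at a time. The first two moments agree, so by Taylor's formula the mean changes by $O(\gamma^2L^3\sqrt n)$ in total. With $\gamma=n^{1/6}/L$, both errors are $O(n^{5/6}L\log n)=O(ns^3)$.

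*Gaussian comparison.* Put $\vartheta=(\theta,\varepsilon)$. The Gaussian part of $Q$ is now $\psi^\top\mathsf G\vartheta$, where $\mathsf G$ is a matrix of independent standard normal entries. Add $z\|\psi\|\|\vartheta\|$ to $Q$ and $z'\varepsilon\|\psi\|$ to $Q^\circ$, where $z$ and $z'$ are new standard normal variables. This changes the means by $O(L\sqrt n)$.

The covariance of the first array minus that of the second is then
$$\big(\|\psi\|\|\psi'\|-\psi^\top\psi'\big)\big(\|\vartheta\|\|\vartheta'\|-\vartheta^\top\vartheta'\big).$$
This is nonnegative, and it vanishes if $\psi=\psi'$ or $\vartheta=\vartheta'$. Theorem B.3, with $(b',\theta)$ as the outer index, gives the first inequality. Applied to $-Q$ and $-Q^\circ$ with $\psi$ as the outer index, it gives the second. ∎

**Lemma B.2.** *The following hold w.h.p.*

*(i) For all $\psi\in\mathcal U_0$,*
$$\inf_{\Theta_I}Q^\circ\le\bar M+n\Gamma\varepsilon^2/2-c\big(\|\psi\|-\sigma\sqrt n\big)^2+Cns^3 .$$

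*(ii) For all $(b',\theta)\in\Theta_I$, with $u=(\|\theta\|^2+\varepsilon^2)^{1/2}$ and $d=\min(1,|u-\alpha|+|b'-b|)$,*
$$\sup_{\mathcal U_0}Q^\circ\ge\bar M+n\Gamma\varepsilon^2/2+cnd^2-Cns^3 .$$

**Proof.** Put $W_i=e_i-b+\alpha g_i$, $\psi_i^\circ=\Psi_\lambda(W_i)$ and $R_i=W_i-\lambda\psi_i^\circ$. The variables $\rho(R_i)-\rho(e_i)$ are sub-Gaussian, and the $\psi^\circ_i$ are bounded. So w.h.p.
$$\sum_i\rho(R_i)=\bar M+O(\sqrt{n\ell}),\qquad\|\psi^\circ\|=\sigma\sqrt n+O(\sqrt\ell),$$
$$\|h\|=\sqrt{\kappa n}+O(\sqrt\ell),\qquad\|h\|_\infty=O(\sqrt\ell).$$

*Part (i).* Choose $b'=b$ and $\theta=(\alpha^2-\varepsilon^2)^{1/2}h/\|h\|$. This point lies in $\Theta_I$ if $A$ is large enough. Use $\alpha\sqrt\kappa=\lambda\sigma$ and $(\alpha^2-\varepsilon^2)^{1/2}=\alpha-\varepsilon^2/(2\alpha)+O(s^4)$ to obtain
$$Q^\circ=\bar M-F_1-\lambda F_2+\frac{\varepsilon^2\sqrt{\kappa n}}{2\alpha}\|\psi\|+O(ns^3),\tag{B.1}$$
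where
$$F_1=\sum_i\{\rho(R_i)+\rho^*(\psi_i)-R_i\psi_i\},\qquad F_2=\|\psi^\circ\|\|\psi\|-\psi^\top\psi^\circ .$$
Every summand of $F_1$ is nonnegative. With $\chi=\|\psi\|/\|\psi^\circ\|\le C$, we have $\|\psi-\chi\psi^\circ\|^2=2\chi F_2\le CF_2$.

A convex function has a second-order expansion at almost every point. Since $\rho$ is also Lipschitz, there is a measurable set $\mathcal S\subseteq[1,2]$ of positive measure such that
$$\rho(x+y)\le\rho(x)+\rho'(x)y+Cy^2\qquad\text{for all }x\in\mathcal S,\ y\in\mathbb R .$$
If $R_i\in\mathcal S$, then $\psi_i^\circ=\rho'(R_i)\ge\rho(1)>0$. Taking conjugates shows that the $i$th summand of $F_1$ is then at least $c(\psi_i-\psi_i^\circ)^2$.

The set $\pi_\lambda^{-1}(\mathcal S)$ lies in $[1,2+\lambda]$. Its measure is at least that of $\mathcal S$, because $\pi_\lambda$ is 1-Lipschitz and onto. The density of $W$ is bounded below on this interval. Hence w.h.p. at least $cn$ indices satisfy $R_i\in\mathcal S$. Summing over these indices,
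$$cn(\chi-1)^2\le2\|\psi-\chi\psi^\circ\|^2+2\sum_{i:R_i\in\mathcal S}(\psi_i-\psi_i^\circ)^2\le C(F_1+F_2).$$
Thus $F_1+\lambda F_2\ge c(\|\psi\|-\sigma\sqrt n)^2-C\ell$.

By (2.3), the term in (B.1) that contains $\varepsilon^2$ equals
$$n\Gamma\varepsilon^2/2+O\big(s^2\sqrt n\,\big|\|\psi\|-\sigma\sqrt n\big|\big).$$
Young's inequality completes the proof of (i).

*Part (ii).* Put $\lambda_u=\lambda u/\alpha$. Since $\|\theta\|\le L$,
$$\|\psi\|\,h^\top\theta\le\frac{\lambda_u}2\|\psi\|^2+\frac{\kappa n(u^2-\varepsilon^2)}{2\lambda_u}+CL\sqrt{n\ell}.$$
Maximizing over $\psi$ coordinatewise gives
$$\sup_{\mathcal U_0}Q^\circ\ge\sum_i\rho(e_i)+nH_n(u,b')+\frac{n\Gamma\varepsilon^2}2\cdot\frac\alpha u-Cns^3,\tag{B.2}$$
where
$$H_n(u,b')=\frac1n\sum_i\{\rho_{\lambda_u}(e_i-b'+ug_i)-\rho(e_i)\}-\frac{\Gamma\alpha u}2 .$$
If $u=0$, then $\varepsilon=0$, and (B.2) holds with $\rho_0=\rho$ and without the third term. The function $H_n$ is convex, because each envelope is a supremum of affine functions of $(u,b')$.

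Let $H=\mathbb EH_n$. We have $\rho_\lambda=\rho\circ\pi_\lambda+\lambda\Psi_\lambda^2/2$ and $\partial_\lambda\rho_\lambda=-\Psi_\lambda^2/2$. By (2.2) and (2.3), $\lambda\sigma^2=\Gamma\alpha^2$ and $\mathbb E[G\Psi_\lambda(W)]=\Gamma\alpha$. It follows that $H(\alpha,b)=m$ and $\nabla H(\alpha,b)=0$.

Next we show that $H$ is strongly convex near $(\alpha,b)$. The identity $\Psi_{\lambda'}(x)=\Psi_\lambda\{x-(\lambda'-\lambda)\Psi_{\lambda'}(x)\}$ shows that $\Psi$ is locally Lipschitz in $(x,\lambda)$. It also shows that $\partial_\lambda\Psi_\lambda=-\Psi_\lambda\Psi_\lambda'$ wherever $\Psi'_\lambda$ exists. Write $V=e_1-b'+uG$. By Fubini's theorem, along any line with unit direction $(y_1,y_2)$, the second derivative of $H$ is almost everywhere equal to
$$\mathbb E\Big[\Psi_{\lambda_u}'(V)\Big\{y_1\Big(G-\frac\lambda\alpha\Psi_{\lambda_u}(V)\Big)-y_2\Big\}^2\Big].$$
For $u>0$, the conditional mean and variance of $G$ given $V$ are continuous in $(V,u,b')$, and the variance is positive. For $(u,b')$ near $(\alpha,b)$ and $|V|\le1$, the squared factor therefore has conditional mean at least $c$. Also,
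$$\mathbb E[\Psi_{\lambda_u}'(V)1(|V|\le1)]\ge c\{\Psi_{\lambda_u}(1)-\Psi_{\lambda_u}(-1)\}\ge c .$$
Hence $H\ge m+cd^2$ on a disc of fixed radius around $(\alpha,b)$.

On this disc, the summands of $H_n$ and their Lipschitz constants are bounded by $C(1+|g_i|)$. A union bound over a grid of mesh $1/n$ gives $\sup|H_n-H|\le C\sqrt{\ell/n}$ on the disc, w.h.p. By convexity of $H_n$, the bound
$$H_n(u,b')\ge m+cd^2-C\sqrt{\ell/n}$$
then holds for all $u\ge0$ and all $b'$. Finally, $\alpha/u\ge1-Cd$. Inserting both bounds into (B.2) and applying Young's inequality proves (ii). ∎

**Theorem B.3** (Gordon, 1985). *Let $(U_{ij})$ and $(V_{ij})$ be finite centred Gaussian arrays. Suppose that $\mathbb EU_{ij}U_{lk}\ge\mathbb EV_{ij}V_{lk}$ for all indices, with equality whenever $i=l$. Then, for all real constants $a_{ij}$, the variable $\min_i\max_j(U_{ij}+a_{ij})$ is stochastically at least as large as $\min_i\max_j(V_{ij}+a_{ij})$.*

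**Theorem B.4** (Cramér's theorem; see Saulis and Statulevičius, 1991, Chapter 3). *Let $\xi_1,\dots,\xi_n$ be independent and centred, with $\sum_i\mathbb E\xi_i^2=1$. Suppose that, for some $\epsilon\in(0,1]$, $|\mathbb E\xi_i^k|\le k!\,\epsilon^{k-2}\,\mathbb E\xi_i^2$ for all $i$ and all $k\ge3$. Then, with absolute constants,*
$$\mathbb P\Big(\sum_i\xi_i>x\Big)=\{1-\Phi(x)\}\big[1+O\{\epsilon(1+x^3)\}\big]\qquad\text{for }0\le x\le c\,\epsilon^{-1/3}.$$

In (A.8), this is applied conditionally to $\xi_i=X_{ij}u_i^J$, with $\epsilon=C/\sqrt n$.
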